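\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3.2cm,3.2cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Rot}{\mathsf{Rot}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{\bf Rotating planar self-avoiding walks\\ with application to the pivot algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
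\maketitle

\begin{abstract}
The pivot algorithm samples self-avoiding walks by applying a lattice symmetry to the part of a walk beyond a random vertex, and accepting the result if it is self-avoiding. In 1988 Madras and Sokal predicted that, in the plane, the acceptance probability decays like a power of the length $n$. We prove a power-law upper bound for every rotation of the square lattice: the acceptance probability is $O(n^{-1/5000})$. This covers the irreducible version of the algorithm that uses rotations only, and gives it a superlinear relaxation time. The bound follows from an estimate on the spectral radius of the pivot graph, so it holds for every target distribution. The proof combines a winding obstruction with an entropy count over dyadic scales. Reflections are not covered.
\end{abstract}

\section{Introduction}

The \emph{pivot algorithm} goes back to Lal \cite{Lal69}. Since the study of Madras and Sokal \cite{MS88} it has been the standard method for simulating long self-avoiding walks, see \cite[Chapter 9]{MS93} and \cite{Sok94,Ken02,Cli10}. Its performance is governed by the \emph{acceptance fraction}, the probability that a proposed move produces a self-avoiding walk. On the basis of heuristics and simulations, Madras and Sokal predicted that this fraction decays like a power of the length, with an exponent close to $0.19$ on the square lattice. The usual estimates of the autocorrelation times and of the running time rest on this prediction. To our knowledge it had not been proved, for any symmetry of the square lattice, that the acceptance probability even tends to zero. In this work we prove polynomial decay for all the rotations.

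\paragraph{Walks and pivot moves.} We identify $\Z^2$ with $\Z+\ii\Z\subset\mathbb{C}$. For $n\geq2$, let $\W_n$ be the set of nearest-neighbour paths $\omega=(\omega_0,\dots,\omega_n)$ with distinct vertices such that $\omega_0=0$ and $\omega_1=1$. Fixing the first step does not affect any of the probabilities below. A \textbf{move} is a pair $(t,g)$, where $1\leq t\leq n-1$ and $g$ is one of the seven symmetries of $\Z^2$, other than the identity, that fix the origin. It transforms $\omega$ into the path
$$
\omega^{t,g}_s=\begin{cases}\omega_s&\text{for }s\leq t,\\ \omega_t+g(\omega_s-\omega_t)&\text{for }s>t,\end{cases}
$$
and it is \textbf{accepted} if $\omega^{t,g}\in\W_n$. Four of the seven symmetries are reflections. The other three are the rotations, which we view as multiplications by the elements of $\Rot=\{\ii,-1,-\ii\}$. The acceptance fraction of $g$ is
$$
f_n(g)=\frac{\#\{(\omega,t):\omega\in\W_n,\ 1\leq t\leq n-1,\ \omega^{t,g}\in\W_n\}}{(n-1)\,\#\W_n}.
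$$
Throughout the paper we put $p=1/5000$, and $c,C$ denote positive absolute constants.

\begin{theorem}[Polynomial decay of the acceptance fraction]\label{thm:accept}
For every $n\geq2$ and every $g\in\Rot$ we have
$$f_n(g)\leq C\,n^{-p}.$$
\end{theorem}

We have not tried to optimize the exponent. The total acceptance fraction of the rotations is at least $c/n$, see Remark \ref{rem:lower}, so its decay is indeed polynomial.

The heuristic of \cite{MS88} treats the two parts of the walk as independent. It compares $f_n$ with the probability that two independent walks avoid each other, which should be of order $n^{-11/32}$ according to Nienhuis \cite{Nie82}. Neither the comparison nor this exponent is known rigorously on $\Z^2$. The available results concern the number of walks and their displacement, see \cite{DCH13} and the recent works \cite{APPP26,Lu26}. Our proof uses no estimate of either kind.

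\paragraph{The spectral radius of the pivot graph.} Theorem \ref{thm:accept} turns out to have little to do with the uniform distribution. Let $G_n$ be the graph with vertex set $\W_n$ in which two walks are adjacent if one is obtained from the other by a rotation move. Its maximal degree is of order $n$, as the straight walk shows. We denote by $\lambda_n$ the largest eigenvalue of its adjacency matrix.

\begin{theorem}[Spectral radius]\label{thm:spectral}
For every $n\geq2$ we have $\lambda_n\leq C\,n^{1-p}$.
\end{theorem}

In particular, every subgraph of $G_n$ has average degree $O(n^{1-p})$. The reason is roughly the following. At an accepted move, the part of the walk with the larger radius cuts the plane. A winding argument shows that the positions available to the other part then contain no full orbit of the rotation, so the move must change the law of that part by a definite amount. On the other hand, a position in the plane carries only $O(\log n)$ bits. At most scales, a short stretch of the walk therefore has almost no influence on where the walk is much later. These two facts are compatible only if the acceptance of a move carries a definite amount of information at each of these scales, and this makes acceptance polynomially rare.

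Bounding the influence of a few steps by an entropy increment is a classical device for random walks \cite{KV83,BDKY15}, and our summation over scales is in the spirit of the local entropy averages of \cite{HS12}. Since no independence is available here, we replace the law of the position at a given time by the \emph{balanced law} of a random set, a notion taken from the work of Hajek on load balancing \cite{Haj90,Haj96}.

\paragraph{Application to the pivot algorithm.} Let $\pi$ be a probability measure on $\W_n$. The \textbf{rotation pivot algorithm} with target $\pi$ proposes a uniform move $(t,g)$ with $g\in\Rot$. If $\omega^{t,g}$ is self-avoiding, the chain moves there with probability $\min(1,\pi(\omega^{t,g})/\pi(\omega))$. For the uniform target this chain is irreducible \cite{MS88}, see also Remark \ref{rem:irreducible}. We write $a_n(\pi)$ for the probability that the stationary chain moves in one step.

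\begin{corollary}[Arbitrary targets and relaxation time]\label{cor:algo}
For every probability measure $\pi$ on $\W_n$ we have $a_n(\pi)\leq C n^{-p}$. When $\pi$ is uniform, the relaxation time (the inverse of the spectral gap) is at least $c\,n^{1+p}$.
\end{corollary}

The first statement applies, with the same constant, to self-interacting, stiff, adsorbed or confined walks. The second has the form $n^{1+\varepsilon}$ predicted in \cite{MS88} for the slowest modes of the algorithm.

We do not prove decay for the four reflections. The analog of Theorem \ref{thm:spectral} is false for them, and the prediction of Madras and Sokal for the algorithm that uses all seven symmetries remains open. We come back to this in Section \ref{sec:reflections}.

\paragraph{Notation.} All random variables take finitely many values, and logarithms are natural. For a finitely supported measure $\nu$ we put $H(\nu)=-\sum_z\nu(z)\log\nu(z)$, and $H(X\mid Y)$ is the usual conditional entropy. The norm $\|\cdot\|$ is always the $\ell^1$ norm. The relative entropy of two probability measures satisfies Pinsker's inequality
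\begin{equation}\label{eq:pinsker}
D(\nu\,\|\,\nu')=\sum_z\nu(z)\log\frac{\nu(z)}{\nu'(z)}\geq\frac12\|\nu-\nu'\|^2.
\end{equation}

\section{Guarded moves}\label{sec:guarded}

In this section we restrict attention to the moves for which the fixed part of the walk reaches at least as far as the moving part. We express the corresponding spectral radius as an entropy, and then prove the only planar statement that we need.

\subsection{Reduction to an entropy}

A walk $\omega\in\W_n$ is determined by its \emph{turns}
$$\xi_t=\frac{\omega_{t+1}-\omega_t}{\omega_t-\omega_{t-1}}\in\{1,\ii,-\ii\},\qquad 1\leq t\leq n-1.$$
The rotation move $(t,g)$ multiplies $\xi_t$ by $g$ and leaves the other turns unchanged. Hence two walks are adjacent in $G_n$ if and only if their turns differ in exactly one place, and the move leading from the first to the second is unique.

\begin{definition}
A triple $(\omega,t,g)$ with $g\in\Rot$ is \textbf{guarded} if $\omega$ and $\omega^{t,g}$ both belong to $\W_n$ and
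$$\max_{s\leq t}|\omega_s-\omega_t|\ \geq\ \max_{s\geq t}|\omega_s-\omega_t|.$$
\end{definition}

The move changes neither maximum. Thus
$$\sigma(\omega,t,g)=(\omega^{t,g},t,g^{-1})$$
is an involution of the set of guarded triples, and these triples are the oriented edges of a subgraph of $G_n$. Let $\hat A$ be the adjacency matrix of this subgraph and $\hat\lambda$ its largest eigenvalue. We have $\hat\lambda>0$, since rotating the last step of the straight walk by a quarter-turn is a guarded move.

\begin{proposition}\label{prop:reduction}
We have $\lambda_n\leq2\hat\lambda$. Moreover, there is a random guarded triple $(\omega,\tau,\mathsf g)$ whose law is invariant under $\sigma$ and such that the move $T=(\tau,\mathsf g)$ satisfies
$$H(T\mid\omega)=\log\hat\lambda.$$
\end{proposition}

\noindent\textbf{Proof.} Time reversal sends $\omega$ to the walk $s\mapsto(\omega_{n-s}-\omega_n)/(\omega_{n-1}-\omega_n)$. This is an involution of $\W_n$ which replaces the turns $(\xi_t)$ by $(1/\xi_{n-t})$, so it is an automorphism of $G_n$. It exchanges the two maxima in the definition, so every edge is guarded or is the image of a guarded edge. The adjacency matrix of $G_n$ is therefore bounded entrywise by the sum of $\hat A$ and a conjugate of $\hat A$ by a permutation matrix. This gives $\lambda_n\leq2\hat\lambda$.

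For the second claim we use one step of the random walk of maximal entropy \cite{Par64}. By the Perron--Frobenius theorem there is a vector $\psi\geq0$ with $\hat A\psi=\hat\lambda\psi$ and $\sum\psi^2=1$. Give the guarded triple $(\omega,t,g)$ the probability $\psi(\omega)\psi(\omega^{t,g})/\hat\lambda$. This law is invariant under $\sigma$ and its first marginal is $\psi^2$. Hence
$$H(T\mid\omega)=\E\left[\log\frac{\hat\lambda\,\psi(\omega)}{\psi(\omega^{\tau,\mathsf g})}\right]=\log\hat\lambda,$$
because $\omega$ and $\omega^{\tau,\mathsf g}$ have the same law. \qed

\subsection{The winding obstruction}

For a path $\omega$ we write $\omega[s]=(\omega_0,\dots,\omega_s)$. Fix a rotation move $(t,g)$ and a path $y=(y_0,\dots,y_{t+1})$. Let $\rho(z)=y_t+g(z-y_t)$ be the corresponding rotation around $y_t$, and let
$$F(y,g)=\big\{\omega_s\ :\ t<s\leq n,\ (\omega,t,g)\text{ is guarded},\ \omega[t+1]=y\big\}$$
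be the set of all sites that the moving part can visit. Notice that $y$ prescribes the first step of the moving part.

\begin{proposition}[No full orbit]\label{prop:orbit}
The set $F(y,g)$ contains no orbit of $\rho$. Consequently, every measure $\nu$ supported by $F(y,g)$ satisfies
\begin{equation}\label{eq:twothirds}
\|\nu-\rho_*\nu\|\geq\frac23\,\|\nu\|.
\end{equation}
\end{proposition}

\noindent\textbf{Proof.} We may assume that $F(y,g)$ is not empty, and we view paths as polygonal curves. Choose $s_0<t$ maximizing $L=|y_{s_0}-y_t|$. Let $\Gamma$ be the union of the curve $(y_{s_0},\dots,y_t)$ and of the ray $\{y_t+x(y_{s_0}-y_t):x>1\}$. This set is closed, connected and unbounded, and it contains $y_t$. Every loop in $\mathbb C\setminus\Gamma$ therefore has winding number zero around $y_t$, and there is a continuous determination $\theta(z)$ of $\arg(z-y_t)$ on $\mathbb C\setminus\Gamma$. Both $\Gamma$ and $\theta$ depend only on $y$.

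Let $(\omega,t,g)$ be guarded with $\omega[t+1]=y$, and let $B$ be the curve $(\omega_t,\dots,\omega_n)$ without its starting point. Since $\omega$ and $\omega^{t,g}$ are self-avoiding, $B$ and $\rho(B)$ do not meet the curve $(y_0,\dots,y_t)$. Since the triple is guarded, they lie in the closed disk of center $y_t$ and radius $L$, so they do not meet the ray either. The function $z\mapsto\theta(\rho z)-\theta(z)$ is thus defined and continuous on the connected set $B$. It takes its values in $\arg g+2\pi\Z$, so it is constant, and its value can be read at $y_{t+1}\in B$. We have shown that
$$\theta(\rho z)-\theta(z)=\theta(\rho y_{t+1})-\theta(y_{t+1})\qquad\text{for all }z\in F(y,g).$$
The right-hand side does not depend on $z$, and it is not zero because $g\neq1$. The left-hand side would sum to zero over an orbit of $\rho$. Hence $F(y,g)$ contains no orbit.

It follows that $\nu$ vanishes somewhere on each orbit, and each orbit has at most four points. If $M$ is the largest value of $\nu$ on an orbit, then this orbit contributes at least $2M$ to $\|\nu-\rho_*\nu\|$ and at most $3M$ to $\|\nu\|$. This proves \eqref{eq:twothirds}. \qed

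\section{Balanced laws of random sets}\label{sec:balanced}

We shall apply \eqref{eq:twothirds} to the law of a point chosen on a later stretch of the walk. The choice has to commute with rotations and to be stable under small perturbations of the law of the walk. Its entropy must also increase when the stretch is enlarged. The choice of maximal entropy has all three properties.

Let $m$ be a finitely supported non-negative measure on the non-empty finite subsets of $\Z^2$. An \emph{allocation} of $m$ is a family of numbers $x(S,z)\geq0$, vanishing unless $z\in S$, such that $\sum_zx(S,z)=m(S)$ for every set $S$. Its \emph{load} is the measure $\nu(z)=\sum_Sx(S,z)$ on $\Z^2$, which has the same total mass as $m$. If $m$ is the law of a random set $R$, the loads are exactly the laws of random points $Z$ that can be coupled with $R$ so that $Z\in R$. The loads of $m$ form a compact convex set on which $H$ is strictly concave.

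\begin{definition}
The \textbf{balanced load} $\beta(m)$ is the unique load of $m$ which maximizes $H$. If $R$ is a random set and $Y$ a random variable, the \textbf{balanced law} $\beta(R\mid Y)$ is the balanced load of the conditional law of $R$ given $Y$, and we put
$$h(R\mid Y)=\E\big[H(\beta(R\mid Y))\big].$$
\end{definition}

By uniqueness, $\beta$ commutes with the bijections of $\Z^2$ and satisfies $\beta(wm)=w\beta(m)$ for $w\geq0$. Balanced loads and their local characterization \eqref{eq:local} below are due to Hajek \cite{Haj90,Haj96}. The third point of the next proposition is an instance of the Pythagorean inequality of Csisz\'ar \cite{Csi75}. We include the short proofs.

\begin{proposition}\label{prop:balanced}
The following properties hold.
\begin{enumerate}
\item[(i)] For any two measures $m,m'$ as above, $\|\beta(m)-\beta(m')\|\leq\|m-m'\|$.
\item[(ii)] If $R\subset R'$ almost surely, then $h(R\mid Y)\leq h(R'\mid Y)$.
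\item[(iii)] If $Y$ is a function of $Y'$, then
$$h(R\mid Y)-h(R\mid Y')\geq\frac12\,\E\Big[\big\|\beta(R\mid Y')-\beta(R\mid Y)\big\|^2\Big].$$
\end{enumerate}
\end{proposition}

\noindent\textbf{Proof.} Let $x$ be an allocation of $m$ with load $\nu=\beta(m)$. Then
\begin{equation}\label{eq:local}
x(S,z)>0\quad\Longrightarrow\quad\nu(z)=\min_{z'\in S}\nu(z'),
\end{equation}
since otherwise moving a small part of $x(S,z)$ to a less loaded point of $S$ would increase $H$.

(i) Let $x'$ be an allocation of $m'$ with load $\nu'=\beta(m')$, and put $U=\{z:\nu(z)>\nu'(z)\}$. We claim that for every set $S$,
$$\sum_{z\in U}\big(x(S,z)-x'(S,z)\big)\leq\big(m(S)-m'(S)\big)_+.$$
This is clear if $x(S,\cdot)$ vanishes on $U$. Otherwise pick $z\in U$ with $x(S,z)>0$. For every $z'\in S\setminus U$ we have
$$\nu'(z')\geq\nu(z')\geq\nu(z)>\nu'(z),$$
so that $x'(S,z')=0$ by \eqref{eq:local}. Hence $x'(S,\cdot)$ puts all of its mass $m'(S)$ on $U$, and the claim follows. Summing over $S$ gives $\sum_z(\nu(z)-\nu'(z))_+\leq\sum_S(m(S)-m'(S))_+$. We conclude by adding the same inequality with $m$ and $m'$ exchanged.

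(ii) A random point of $R$ is also a random point of $R'$.

(iii) By conditioning on $Y$ we may assume that $Y$ is constant. Let $m$ be the law of $R$ and $\nu=\beta(m)$. By \eqref{eq:local}, $\nu$ is positive on every set charged by $m$, and every load $\tilde\nu$ of $m$ satisfies
$$-\sum_z\tilde\nu(z)\log\nu(z)\leq-\sum_Sm(S)\log\min_S\nu=H(\nu).$$
We apply this to $\tilde\nu=\E[\beta(R\mid Y')]$, which is a load of $m$, and obtain
$$\E\Big[H(\beta(R\mid Y'))+D\big(\beta(R\mid Y')\,\big\|\,\nu\big)\Big]\leq H(\nu).$$
The result follows from \eqref{eq:pinsker}. \qed

\section{Entropy loss across scales}\label{sec:scales}

This section contains the proof of Theorem \ref{thm:spectral}. Throughout, $(\omega,T)$ with $T=(\tau,\mathsf g)$ is the random guarded triple of Proposition \ref{prop:reduction}, and $\Prob$ is its law.

\subsection{Two monotone sequences}

Let $N=\lceil\log_2n\rceil$. We extend walks by putting $\omega_s=\omega_n$ for $s>n$, which is compatible with the moves. All intervals are intervals of integers, and we write
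$$R(I)=\{\omega_s:s\in I\}.$$
For $0\leq j\leq N$, let $I_j=[a_j,b_j)$ be the dyadic interval of length $2^j$ that contains $\tau$. We introduce
$$u_j=j\log2-H\big(T\bigm|I_j,\,\omega[b_j]\big)\qquad\text{and}\qquad v_j=h\big(R(I_j)\bigm|I_j,\,\omega[a_j]\big).$$
The number $u_j$ measures how far the move is from being uniform in its interval, once the walk is known up to the end of that interval. The number $v_j$ measures how much room the walk has during the interval, once it is known up to its beginning. Since $I_0=\{\tau\}$, $I_N=[0,2^N)$ and the walk stays in $[-n,n]^2$, we have
\begin{equation}\label{eq:ends}
u_0\geq-\log3,\qquad u_N=N\log2-\log\hat\lambda,\qquad v_0=0,\qquad v_N\leq2\log(2n+1).
\end{equation}
The key estimate says that the two sequences cannot both be nearly flat.

\begin{proposition}[One-scale inequality]\label{prop:key}
The sequences $(u_j)$ and $(v_j)$ are non-decreasing, and for $1\leq r\leq j\leq N$ we have
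\begin{equation}\label{eq:key}
1\leq13\sqrt{2\,(u_j-u_{j-r})}+6\sqrt{2^{2-r}\,(v_j-v_{j-1})}.
\end{equation}
\end{proposition}

\noindent\textbf{Proof of Theorem \ref{thm:spectral}.} Since $\lambda_n\leq3n$, we may assume that $n$ is large. Take $r=13$ and average \eqref{eq:key} over the $N-12$ values $j=13,\dots,N$. By monotonicity, the sum of the $u_j-u_{j-13}$ is at most $13(u_N-u_0)$ and the sum of the $v_j-v_{j-1}$ is at most $v_N$. The concavity of the square root gives
$$1\leq13\sqrt{\frac{26\,(u_N-u_0)}{N-12}}+6\sqrt{\frac{2^{-11}\,v_N}{N-12}}.$$
By \eqref{eq:ends} we have $v_N/(N-12)\leq2\log2+o(1)$, and $6\sqrt{2^{-10}\log2}<0.157$. For large $n$ the last term is thus at most $0.16$, whence
$$u_N-u_0\geq\frac{0.84^2}{13^2\cdot26}\,(N-12)\geq1.6\cdot10^{-4}\,(N-12)\geq p\,N\log2,$$
as $p\log2<1.4\cdot10^{-4}$. Using \eqref{eq:ends} again we get $\hat\lambda\leq3\cdot2^{(1-p)N}\leq6\,n^{1-p}$, and Proposition \ref{prop:reduction} gives $\lambda_n\leq12\,n^{1-p}$. \qed\medskip

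The remainder of the section proves Proposition \ref{prop:key}. We first bound the increments of $u$ and $v$ from below by sums of contributions of the individual dyadic intervals. We then show that no interval can have both of its contributions small.

\subsection{The contribution of an interval}

Fix $1\leq r\leq j\leq N$ and put $K=2^{r-1}$. Let $J=[a,b)$ be a dyadic interval of length $2^j$ with $\Prob(\tau\in J)>0$. We cut it into $2K$ \textbf{blocks}
$$[e_{k-1},e_k),\qquad\text{where }e_k=a+k\,2^{j-r}\text{ and }1\leq k\leq2K.$$
The first $K$ blocks form the left half $J^-$ of $J$, and the others form the right half $J^+$. We write $\alpha_J^\pm=\Prob(\tau\in J^\pm\mid\tau\in J)$. For $t\in J$, the block containing $t$ is denoted by $[t^-,t^+)$, so that $t^-\leq t<t^+$.

\paragraph{The move.} For a path $x=(x_0,\dots,x_b)$ and $(t,g)\in J\times\Rot$, put
\begin{align*}
Q(x,t,g)&=\Prob\big(\omega[b]=x,\ T=(t,g)\bigm|\tau\in J\big),\\
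P(x)&=\Prob\big(\omega[b]=x\bigm|\tau\in J\big),\\
q(t,g\mid x)&=\Prob\big(T=(t,g)\bigm|\tau\in[t^-,t^+),\ \omega[t^+]=x[t^+]\big).
\end{align*}
If the last conditioning event has probability zero, we use instead the uniform distribution on $[t^-,t^+)\times\Rot$. In all cases $q(\cdot\mid x)$ has mass $1$ on each block, and $q(t,g\mid x)$ depends on $x$ only through $x[t^+]$. We compare $Q$ with the probability measure
$$\widetilde Q(x,t,g)=\frac1{2K}\,P(x)\,q(t,g\mid x),\qquad\text{and we put}\qquad\delta_J=\|Q-\widetilde Q\|.$$
Under $\widetilde Q$ the block is chosen uniformly, and the move is then chosen without looking beyond that block.

\paragraph{The room.} If $\alpha_J^+>0$, we use a superscript $+$ on $\Prob$, $\E$ and $h$ for quantities computed under $\Prob(\,\cdot\mid\tau\in J^+)$, and we put
$$\Delta_J=h^+\big(R(J^+)\bigm|\omega[e_0]\big)-h^+\big(R(J^+)\bigm|\omega[e_K]\big).$$
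This is non-negative by Proposition \ref{prop:balanced}(iii). If $\alpha_J^+=0$ we put $\Delta_J=0$.

\begin{lemma}\label{lem:increments}
With sums over the dyadic intervals $J$ of length $2^j$ such that $\Prob(\tau\in J)>0$, we have
$$u_j-u_{j-r}\geq\frac12\sum_J\Prob(\tau\in J)\,\delta_J^2\qquad\text{and}\qquad v_j-v_{j-1}\geq\sum_J\Prob(\tau\in J)\,\alpha_J^+\Delta_J.$$
\end{lemma}

\noindent\textbf{Proof.} The block containing $\tau$ is $I_{j-r}$, and $2K=2^r$. Hence
$$\sum_J\Prob(\tau\in J)\,D(Q\,\|\,\widetilde Q)=-H\big(T\bigm|I_j,\omega[b_j]\big)+r\log2+H\big(T\bigm|I_{j-r},\omega[b_{j-r}]\big)=u_j-u_{j-r},$$
and the first inequality follows from \eqref{eq:pinsker}. For the second, points (ii) and (iii) of Proposition \ref{prop:balanced} give
$$v_j\geq h\big(R(I_{j-1})\bigm|I_j,\omega[a_j]\big)\geq h\big(R(I_{j-1})\bigm|I_{j-1},\omega[a_j]\big).$$
We compare the last quantity with $v_{j-1}$ by decomposing according to the value of $I_{j-1}$. If $I_{j-1}=J^-$, then $a_j=a_{j-1}$ and the two contributions agree. If $I_{j-1}=J^+$, then $a_j=e_0$ and $a_{j-1}=e_K$, and their difference is $\Prob(\tau\in J^+)\Delta_J$. \qed

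\subsection{Proof of the one-scale inequality}

The winding obstruction enters through the next lemma.

\begin{lemma}\label{lem:interval}
For every $J$ as above we have
$$1\leq13\,\delta_J+6\sqrt{2\alpha_J^+\Delta_J/K}.$$
\end{lemma}

\noindent\textbf{Proof.} We drop the subscript $J$ and write $R=R(J^+)$, which is a function of $\omega[b]$. Each half of $J$ has probability $1/2$ under $\widetilde Q$, so
\begin{equation}\label{eq:halves}
\alpha^\pm\geq\frac{1-\delta}2.
\end{equation}
If $\alpha^+=0$ then $\delta\geq1$ and there is nothing to prove. We assume from now on that $\alpha^+>0$.\medskip

\emph{Step 1: comparing the two halves.} Let $Q^-$ and $\widetilde Q^-$ be the restrictions of $Q$ and $\widetilde Q$ to the triples with $t\in J^-$. On the same set of triples, define
$$Q'(x,t,g)=\frac{\alpha^+}{K}\,\Prob^+(\omega[b]=x)\,q(t,g\mid x).$$
Write $\delta=\delta^-+\delta^+$, where $\delta^\pm$ is the contribution to $\|Q-\widetilde Q\|$ of the triples with $t\in J^\pm$. Summing $Q-\widetilde Q$ over $(t,g)\in J^+\times\Rot$ for each $x$ shows that
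$$\sum_x\Big|\alpha^+\,\Prob^+(\omega[b]=x)-\frac12P(x)\Big|\leq\delta^+.$$
Since $q(\cdot\mid x)$ has mass $K$ on $J^-\times\Rot$, the left-hand side equals $\|Q'-\widetilde Q^-\|$. As $\|Q^--\widetilde Q^-\|=\delta^-$, we obtain
\begin{equation}\label{eq:close}
\|Q^--Q'\|\leq\delta.
\end{equation}

The \emph{label} of a triple $(x,t,g)$ with $t\in J^-$ is $\ell=(x[t^+],t,g)$. For each label we define two measures on sets by
$$m_\ell(S)=Q^-(\text{label}=\ell,\ R=S)\qquad\text{and}\qquad m'_\ell(S)=Q'(\text{label}=\ell,\ R=S),$$
and we denote their total masses by $w_\ell$ and $w'_\ell$. Then $\sum_\ell w_\ell=\alpha^-$, and by \eqref{eq:close},
\begin{equation}\label{eq:labels}
\sum_\ell|w_\ell-w'_\ell|\leq\sum_\ell\|m_\ell-m'_\ell\|\leq\delta.
\end{equation}
For a path $y=(y_0,\dots,y_s)$, let $\beta^+(y)$ be the balanced law of $R$ under $\Prob^+(\,\cdot\mid\omega[s]=y)$. If the conditioning event has probability zero, we let $\beta^+(y)$ be the Dirac mass at $0$. To the label $\ell=(y,t,g)$ we attach the probability measure
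$$\kappa_\ell=\beta^+(y[t^-]),$$
which depends only on the walk before the block of the move. We will bound from above and from below the quantity
$$\Sigma=\sum_\ell\big\|\beta(m_\ell)-w_\ell\,\kappa_\ell\big\|.$$

\emph{Step 2: one block has little influence.} Let $\ell=(y,t,g)$. The factor $q(t,g\mid x)$ has the same value for all triples with label $\ell$, and we denote this value by $q(t,g\mid y)$. Therefore $m'_\ell$ is a multiple of the law of $R$ under $\Prob^+(\,\cdot\mid\omega[t^+]=y)$, or is zero, and
$$\beta(m'_\ell)=w'_\ell\,\beta^+(y)\qquad\text{with}\qquad w'_\ell=\frac{\alpha^+}K\,\Prob^+(\omega[t^+]=y)\,q(t,g\mid y).$$
The triangle inequality, Proposition \ref{prop:balanced}(i) and \eqref{eq:labels} give
\begin{align*}
\Sigma&\leq\sum_\ell\|\beta(m_\ell)-\beta(m'_\ell)\|+\sum_\ell\|\beta(m'_\ell)-w'_\ell\kappa_\ell\|+\sum_\ell|w'_\ell-w_\ell|\\
&\leq2\delta+\frac{\alpha^+}K\sum_{k=1}^K\E^+\big\|\beta^+(\omega[e_k])-\beta^+(\omega[e_{k-1}])\big\|,
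\end{align*}
where we used that $q(\cdot\mid y)$ has mass $1$ on each block. Applying Proposition \ref{prop:balanced}(iii) under $\Prob^+$ to each $k$ and summing, we get
$$\sum_{k=1}^K\E^+\Big[\big\|\beta^+(\omega[e_k])-\beta^+(\omega[e_{k-1}])\big\|^2\Big]\leq2\Delta.$$
By the Cauchy--Schwarz inequality, and since $\alpha^+\leq1$,
\begin{equation}\label{eq:upper}
\Sigma\leq2\delta+\sqrt{2\alpha^+\Delta/K}.
\end{equation}

\emph{Step 3: the move has a large influence.} Let $\ell=(y,t,g)$ be a label with $w_\ell>0$. Let $\rho(z)=y_t+g(z-y_t)$, and put $\ell^*=(y^{t,g},t,g^{-1})$. The involution $\sigma$ maps the guarded triples with label $\ell$ onto those with label $\ell^*$. It replaces $R$ by $\rho(R)$, because all the times in $J^+$ are larger than $t$. Since $\sigma$ preserves $\Prob$, the measure $m_{\ell^*}$ is the image of $m_\ell$ under $\rho$. Moreover $y^{t,g}$ and $y$ agree up to time $t\geq t^-$. Thus
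$$w_{\ell^*}=w_\ell,\qquad\beta(m_{\ell^*})=\rho_*\beta(m_\ell),\qquad\kappa_{\ell^*}=\kappa_\ell.$$
As $t^+\geq t+1$, the label prescribes the walk up to time $t+1$. Every set charged by $m_\ell$ is then contained in $F(y[t+1],g)$, and so is the support of $\beta(m_\ell)$. Proposition \ref{prop:orbit} yields
$$\frac23\,w_\ell\leq\|\beta(m_\ell)-\beta(m_{\ell^*})\|\leq\|\beta(m_\ell)-w_\ell\kappa_\ell\|+\|\beta(m_{\ell^*})-w_{\ell^*}\kappa_{\ell^*}\|.$$
The map $\ell\mapsto\ell^*$ is an involution of the set of labels with $w_\ell>0$. Summing over this set gives $\frac23\alpha^-\leq2\Sigma$, and by \eqref{eq:halves},
\begin{equation}\label{eq:lower}
\Sigma\geq\frac{1-\delta}6.
\end{equation}
The lemma follows from \eqref{eq:upper} and \eqref{eq:lower}. \qed\medskip

\noindent\textbf{Proof of Proposition \ref{prop:key}.} Monotonicity follows from Lemma \ref{lem:increments} with $r=1$. To get \eqref{eq:key}, we average Lemma \ref{lem:interval} with the weights $\Prob(\tau\in J)$. By the Cauchy--Schwarz inequality,
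$$1\leq13\,\Big(\sum_J\Prob(\tau\in J)\,\delta_J^2\Big)^{1/2}+6\,\Big(\frac2K\sum_J\Prob(\tau\in J)\,\alpha_J^+\Delta_J\Big)^{1/2}.$$
We conclude with Lemma \ref{lem:increments}, since $2/K=2^{2-r}$. \qed

\section{Application to the pivot algorithm}\label{sec:algo}

We now deduce the remaining statements of the introduction, and then discuss reflections.

\subsection{Acceptance fraction and relaxation time}

\noindent\textbf{Proof of Theorem \ref{thm:accept}.} The average degree of $G_n$ is $(n-1)\sum_{g\in\Rot}f_n(g)$. It is at most $\lambda_n$, so the result follows from Theorem \ref{thm:spectral}. \qed\medskip

\noindent\textbf{Proof of Corollary \ref{cor:algo}.} With sums over the ordered pairs of adjacent walks, we have
$$a_n(\pi)=\frac1{3(n-1)}\sum_{\omega\sim\omega'}\min\big(\pi(\omega),\pi(\omega')\big)\leq\frac1{3(n-1)}\sum_{\omega\sim\omega'}\sqrt{\pi(\omega)\pi(\omega')}\leq\frac{\lambda_n}{3(n-1)},$$
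because $\sqrt\pi$ is a unit vector. This proves the first statement.

Let now $\pi$ be uniform, and let $\mathcal E(\varphi)=\frac12\E[(\varphi(X_1)-\varphi(X_0))^2]$ be the Dirichlet form of the stationary chain $(X_k)$. We use the test functions $\eta_t=\operatorname{Im}\xi_t\in\{-1,0,1\}$. A move changes only one of them, by at most $2$, so that
$$\sum_{t=1}^{n-1}\mathcal E(\eta_t)\leq2\,a_n(\pi).$$
Each $\eta_t$ is centered, by symmetry in the horizontal axis. Hence $\sum_t\operatorname{Var}(\eta_t)$ is the mean number of corners of the walk, that is, of times $t$ with $\xi_t\neq1$. Giving weight $1/10$ to each corner shows that the number of turn sequences with at most $(n-1)/10$ corners is at most $(10^{1/10}\cdot1.2)^{n-1}\leq1.6^{n-1}$. On the other hand $\#\W_n\geq2^{n-1}$, as one sees from the walks with north and east steps. So with probability at least $1/5$ there are more than $(n-1)/10$ corners, and $\sum_t\operatorname{Var}(\eta_t)\geq(n-1)/50$. The spectral gap is therefore at most
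$$\frac{\sum_t\mathcal E(\eta_t)}{\sum_t\operatorname{Var}(\eta_t)}\leq\frac{100\,a_n(\pi)}{n-1}\leq C\,n^{-1-p},$$
as desired. \qed

\begin{remark}[A lower bound]\label{rem:lower}
If $\omega_t$ is an extreme point of the convex hull of $\omega$, then all the other vertices lie in an open half-plane bounded by a line through $\omega_t$, and the half-turn at $t$ is accepted. Every walk except the straight one has such a point with $1\leq t\leq n-1$. Hence $f_n(-1)\geq1/(2n)$.
\end{remark}

\begin{remark}[Irreducibility]\label{rem:irreducible}
Let us recall why $G_n$ is connected, following the unfolding method of \cite{MS88}. Take a walk which is not straight, and say that its last straight segment is horizontal. If this segment lies neither on the top row nor on the bottom row of the walk, then one of these two rows contains neither endpoint. A half-turn at the leftmost vertex of that row is accepted and strictly increases the height of the walk. The last segment remains horizontal and keeps its length. After finitely many such moves it lies on an extreme row, and a quarter-turn aligns it with the preceding step. This makes the last segment longer, and by iterating we reach the straight walk.
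\end{remark}

\subsection{Reflections}\label{sec:reflections}

Theorem \ref{thm:spectral} cannot be extended to reflections. Consider the walks whose odd-numbered steps go east and whose even-numbered steps go north or south. A reflection in the horizontal axis, performed just before any of the $\lfloor n/2\rfloor$ vertical steps, produces another walk of this family. The corresponding graph thus has spectral radius at least $\lfloor n/2\rfloor$. In $\Z^3$ the same moves are half-turns around the first axis, so planarity is also necessary.

Our result does constrain the algorithm that uses all seven symmetries. If two different reflections $g$ and $g'$ are accepted at the same site $t$ of $\omega$, then the rotation $g'g^{-1}$ is accepted at the site $t$ of $\omega^{t,g}$. Since $\omega\mapsto\omega^{t,g}$ is injective, Theorem \ref{thm:accept} implies that at a uniform site of a uniform walk, with probability $1-O(n^{-p})$, no rotation and at most one reflection is accepted. To exclude this last reflection one has to use some property of the uniform distribution, as the example above shows.

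\begin{question}
Does $f_n(g)$ tend to $0$, and at a polynomial rate, when $g$ is a reflection?
\end{question}

\end{document}
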